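\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{Causal Graph Identification and Estimation with Hidden Confounding, Selection Bias and Light-tailed Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Additive structural equations reveal the direction of causation when their errors are independent, but unmeasured confounding and selective sampling make the errors dependent. This paper shows that independence is not needed. We allow every pair of variables to be confounded, and require that the hidden bias be finite on the odds ratio scale of sensitivity analysis. Its size is unknown and may be arbitrarily large. If the errors have a light tail and the structural functions are neither affine nor softplus, then the observed distribution determines the causal graph and, up to a constant, every structural function. For two variables, we list all distributions whose direction can be reversed. We construct a strongly consistent estimator of the graph and the functions. For normal errors, we show that the sample size needed to learn a causal order is $\exp\{\Theta(\Gamma^2/\beta^2)\}$, where $\Gamma$ measures the hidden bias and $\beta$ the nonlinearity.
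\end{abstract}

\section{Introduction}
An observed association may be due to an effect in either direction, to a common cause, or to the way the sample was selected. Methods for endogenous exposures address the last two explanations, but they usually take the direction as known. Methods based on additive errors learn the direction, and indeed the whole causal graph, but they take the errors to be independent (Shimizu et al., 2006; Hoyer et al., 2009; Zhang and Hyv\"arinen, 2009; Peters et al., 2014). Their nonlinear extensions need a special form of bias, such as jointly normal errors (Li et al., 2024), selection on the outcome alone (Zhang et al., 2016), or deterministic truncation (Qiu et al., 2026). An investigator who does not know the direction will seldom know the form of the bias.

Wang and Miao (2024) found that a light-tailed error can take the place of an instrument. When the exposure and the outcome are specified, a bounded distortion of the error density cannot imitate a shift of its extreme quantiles, so the effect is identified. This paper shows that light tails also tell which variable is the cause. We consider a nonparametric system of equations with an unknown acyclic graph, and allow any dependence among the errors that obeys a sensitivity model of the type of Rosenbaum (1989) for some finite value of its parameter. We prove that the graph and the structural functions are identified unless some edge is affine or softplus. No auxiliary variable, faithfulness condition, parametric error law, differentiability or growth restriction is used. For two variables, we obtain a necessary and sufficient condition for identification.

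The classical proofs differentiate the log density and solve a differential equation. That route is closed here, because the hidden bias can reshape the density freely on every bounded set. We compare the two directions at infinity instead, and show that the comparison forces an exact functional equation on the structural function. Section \ref{sec:id} states the identification results. Section \ref{sec:est} gives a consistent estimator and determines the sample size required with normal errors. The proofs are in the Appendix.

\section{Identification with Light-Tailed Errors}\label{sec:id}
Suppose the observed vector $V=(V_1,\dots,V_d)$ satisfies
\begin{equation}\label{eq:model}
V_j=f_j(V)+\epsilon_j,\qquad j=1,\dots,d,
\end{equation}
with continuous functions $f_j$. The causal graph $\cG$ has an edge $k\to j$ when $f_j$ depends on its $k$-th argument, and it is assumed acyclic. A root has no parent, a sink has no child, and a causal order lists parents before their children. The targets are $\cG$ and the causal effects $f_j(v)-f_j(v_0)$. Writing $f=(f_1,\dots,f_d)$, acyclicity gives the relation $p_V(v)=p_\epsilon\{v-f(v)\}$ between the densities of $V$ and $\epsilon$.

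A continuous function $h$ has \emph{bounded increments} if, for some $\Gamma<\infty$,
\begin{equation}\label{eq:incr}
|h(e)-h(e')|\le\Gamma(1+\|e-e'\|)\quad\text{for all }e,e'.
\end{equation}
Equivalently, its increments over distances at most one are bounded. We write $h_1\approx h_2$ when $h_1-h_2$ has bounded increments, and $a\sim b$ when $a/b\to1$.

A positive continuous density $q$ has a \emph{light upper tail} if there are a constant $C\ge0$ and a positive function $w$ on a half-line $[t_0,\infty)$ such that $w(t)\to\infty$, $e^{Ct}w(t)$ is nondecreasing, and
\begin{equation}\label{eq:tail}
\log\frac{q(t)}{q(t+\delta)}\sim\int_t^{t+\delta}w(u)\,du\quad\text{as }t\to\infty,\text{ for every }\delta>0.
\end{equation}
It has a \emph{light tail} if $q(t)$ or $q(-t)$ has a light upper tail. A \emph{softplus} function has the form $c_0+c_1\log(1+e^{c_2x+c_3})$.

\begin{assumption}[Finite hidden bias]\label{ass:bias}
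The error density is $p_\epsilon(e)=\exp\{-h(e)\}\prod_{j=1}^d q_j(e_j)$, where the $q_j$ are positive continuous densities and $h$ has bounded increments.
\end{assumption}
\begin{assumption}[Light-tailedness]\label{ass:tail}
If $j$ has a parent, then $q_j$ has a light tail.
\end{assumption}
\begin{assumption}[Nonlinearity]\label{ass:nonlin}
For each edge $k\to j$, there are values of the other coordinates at which $v_k\mapsto f_j(v)$ is neither affine nor softplus.
\end{assumption}

We write $\varphi_j=-\log q_j$, and call a model of the form \eqref{eq:model} \emph{admissible} if it satisfies Assumption \ref{ass:bias}. Neither $h$ nor $\Gamma$ is known. Under the assumption, the odds between two values of $\epsilon_j$ at distance $t$ vary with the other errors by a factor of at most $\exp\{2\Gamma(1+t)\}$. Bounds of this type are used in sensitivity analysis for continuous exposures (Rosenbaum, 1989; Dalal and Tchetgen Tchetgen, 2025). For two variables with positive continuous densities, the uniform density ratio condition of Wang and Miao (2024, Assumption 3) is the case of a bounded $h$. By Lemma \ref{lem:mix} in the Appendix, $q_j$ can always be taken to be the marginal density of $\epsilon_j$.

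Assumption \ref{ass:tail} is a density version of the tail condition of Wang and Miao (2024), with a mild regularity requirement added. It holds if the score $-q'/q$ tends to infinity and the derivative of its logarithm is eventually bounded below. It also holds for every positive log-concave density that decays faster than exponentially on one side. Examples are the normal density, the Gumbel density, and densities proportional to $\exp(-|t|^a)$ with $a>1$. The other tail is unrestricted.

\begin{example}[Unmeasured confounder]\label{eg:conf}
Suppose the errors are independent given a confounder $U$ of any dimension, with conditional densities $q_j(t)\exp\{k_j(t,u)\}$. Assumption \ref{ass:bias} holds if the functions $k_j(\cdot,u)$ have bounded increments with a constant that does not depend on $u$. This includes the dose model of Rosenbaum (1989), in which the conditional density is proportional to $q_j(t)\exp(\gamma tu)$ with $u\in[0,1]$. It also includes $\epsilon=U+Z$, where $U$ is any bounded random vector and $Z$ has independent normal components and is independent of $U$.
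\end{example}

\begin{example}[Selection bias]\label{eg:sel}
Suppose the population follows an admissible model, and a unit is sampled with probability $s(V)$ for an unknown continuous function $s$. The sampled units follow an admissible model with the same $f_j$ and $q_j$ if $s$ is bounded away from zero. The same holds if the $f_j$ and $\log s$ are Lipschitz, which covers logistic selection on all the variables.
\end{example}

The following proposition is the key to identification. It describes the functions that can appear when additive models hold in both directions up to a finite hidden bias.

\begin{proposition}\label{prop:key}
Let $e^{-\varphi}$ and $e^{-\psi}$ be positive continuous densities, the first with a light tail. Let $f,g:\bbR\to\bbR$ be continuous, with $f$ nonconstant. Suppose $D(x,y)=\varphi\{y-f(x)\}-\psi\{x-g(y)\}$ satisfies
\begin{equation}\label{eq:strips}
\sup_y|D(x',y)-D(x,y)|<\infty,\qquad \sup_x|D(x,y')-D(x,y)|<\infty,
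\end{equation}
for all $x,x'$ and all $y,y'$, respectively. Then either $f$ and $g$ are both affine and nonconstant, or
\begin{equation}\label{eq:softplus}
f(x)=c_1-\lambda^{-1}\log(e^{\kappa x}+A),\qquad g(y)=c_2-\kappa^{-1}\log(e^{\lambda y}+B),
\end{equation}
where $\kappa\lambda\ne0$, $A,B\ge0$ and $A+B>0$. The second case cannot occur if the function $w$ in \eqref{eq:tail} satisfies $\log w(t)=o(t)$.
\end{proposition}

Applying Proposition \ref{prop:key} to suitable two-dimensional slices of the density gives the main result.

\begin{theorem}\label{thm:main}
Suppose model \eqref{eq:model} satisfies Assumptions \ref{ass:bias}--\ref{ass:nonlin}. Let $V_j=g_j(V)+\eta_j$, $j=1,\dots,d$, be any admissible model that gives the same distribution of $V$. Then $g_j-f_j$ is constant for every $j$ such that $q_j$ has a light tail. Consequently, $\cG$ is the unique smallest graph of an admissible model for $V$, and all the effects $f_j(v)-f_j(v_0)$ are identified. If the roots also have light tails, $\cG$ is the only such graph.

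For edges into a node whose tail satisfies $\log w(t)=o(t)$, it suffices to require ``not affine'' in Assumption \ref{ass:nonlin}.
\end{theorem}

The competing model in Theorem \ref{thm:main} may have a different graph and a larger hidden bias, and it need not satisfy Assumption \ref{ass:tail} or \ref{ass:nonlin}. Once $f$ is known, so is the joint law of $\epsilon=V-f(V)$. In Example \ref{eg:conf}, this identifies every interventional and counterfactual distribution. In Example \ref{eg:sel}, the structural functions are those of the population, while the error law is that of the sampled units.

The idea is easiest to see when $Y=f(X)+\epsilon$ and $q_2$ is standard normal. For fixed $x$ and $x'$,
\[
\log p_{X,Y}(x',y)-\log p_{X,Y}(x,y)=\{f(x')-f(x)\}\,y+O(1)\quad\text{as }y\to\infty,
\]
and the hidden bias enters only the bounded term. A reverse model with a normal error would make the leading term proportional to $(x'-x)g(y)$, which forces $f$ to be affine. The difficulty in Proposition \ref{prop:key} is that neither error law is known, and the two tails need not have limiting shapes.

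For two variables, the exceptions can be listed exactly.

\begin{theorem}\label{thm:biv}
Let $X=\epsilon_1$, $Y=f(X)+\epsilon_2$ be an admissible model in which $f$ is nonconstant and $q_2$ has a light tail. Put $W=-\log p_{X,Y}$. The same distribution has an admissible model $Y=\eta_2$, $X=g(Y)+\eta_1$ if and only if one of the following holds:
\begin{itemize}
\item[(a)] $f$ is affine and $\log q_1\approx0$;
\item[(b)] $f$ is affine and $W\approx Q$ for a positive definite quadratic form $Q$;
\item[(c)] $f$ is as in \eqref{eq:softplus}, and $W\approx c\,(e^{\kappa x+\lambda y}+Ae^{\lambda y}+Be^{\kappa x})$ for some $c>0$ and constants $\kappa,\lambda,A,B$ as in \eqref{eq:softplus}.
\end{itemize}
\end{theorem}

Cases (b) and (c) are perturbations of the normal and log-gamma exceptions that already occur with independent errors (Zhang and Hyv\"arinen, 2009). In case (a), the cause has tails at least as heavy as exponential ones, and its whole density can be mistaken for hidden bias. Affine and softplus edges are therefore a problem only for special error laws. The same holds in any dimension.

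\begin{theorem}\label{thm:lip}
Suppose Assumption \ref{ass:bias} holds, every $f_j$ is Lipschitz, and every $q_j$ is bounded and has a light tail. Impose Assumption \ref{ass:nonlin} only on edges into nodes $j$ with $\varphi_j(t)\approx ct^2$ or $\varphi_j(t)\approx ce^{\lambda t}$ for some constants $c,\lambda$. Then every admissible model with Lipschitz functions $g_j$ that gives the same distribution has $g_j-f_j$ constant for all $j$.
\end{theorem}

Several earlier results combine nonlinear additive models with hidden variables. Janzing et al.\ (2009) consider a confounder of two variables that have no direct effect on each other. Maeda and Shimizu (2021) leave confounded pairs undetermined, and Pham et al.\ (2025) orient some of them with the help of other observed variables. The closest result is that of Li et al.\ (2024), who identify the whole graph for jointly normal errors, almost every covariance matrix, and functions of sublinear growth. Theorem \ref{thm:main} has no parametric, genericity or growth condition. It does not contain their theorem, because correlated normal errors violate Assumption \ref{ass:bias}. In linear or partially linear models, Gnecco et al.\ (2021) handle confounding through heavy tails, and Zou et al.\ (2026) through heteroscedasticity. For selection bias, Qiu et al.\ (2026) treat deterministic truncation and leave random selection for future work. Example \ref{eg:sel} covers random selection on all variables, together with confounding. Our passage from two variables to many, through the last child of a node, adapts an argument of Peters et al.\ (2014).

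\begin{remark}
The tail condition cannot be dropped. In the setting of Theorem \ref{thm:biv}, suppose instead that $\varphi_2\approx0$ and that $f$ is Lipschitz. Then $W\approx\varphi_1(x)+\varphi_2(y)$, so the model with no edge is admissible. A positive log-concave density either has a light tail or has a Lipschitz logarithm. Among log-concave errors, Assumption \ref{ass:tail} is thus exactly the condition under which an edge can be detected for every nonconstant $f$.
\end{remark}

\section{Estimation}\label{sec:est}
\subsection{Nonparametric Estimation}
Let $P_n$ be the empirical distribution of $n$ independent copies of $V$, and let $\rho$ be the supremum distance between distribution functions. We use a minimum distance construction in the spirit of Wolfowitz (1957), over a sequence of classes with growing hidden bias.

\begin{condition}\label{cond:sieve}
The sets $\cM_1\subset\cM_2\subset\cdots$ consist of admissible models $(g,p_\eta)$ with $g(0)=0$. Each is sequentially compact under locally uniform convergence of $g$ and $p_\eta$. Their union contains the true model, normalized by $f(0)=0$.
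\end{condition}

Appendix \ref{app:reg} gives a nonparametric choice of these classes. The estimator is defined as follows:
\begin{itemize}
\item Find the smallest $m$ for which $\cM_m$ contains a model whose distribution $P'$ satisfies $\rho(P',P_n)\le n^{-1/2}\log n$.
\item Among such models in $\cM_m$, take one with the fewest edges. Denote its graph by $\widehat\cG$ and its functions by $\hat f_j$.
\end{itemize}

\begin{theorem}\label{thm:cons}
Suppose Assumptions \ref{ass:bias} and \ref{ass:nonlin} and Condition \ref{cond:sieve} hold, and every $q_j$ has a light tail. Then, almost surely, $\widehat\cG=\cG$ for all large $n$, and $\hat f_j\to f_j-f_j(0)$ uniformly on compact sets for every $j$.
\end{theorem}

This estimator does not require a value of $\Gamma$ or knowledge of which tails are light. We make no claim about its computational cost.

\subsection{Sample Size under Normal Errors}
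When the $q_j$ are normal, a causal order can be computed from cell counts. Let $u_k$ be the $k$-th unit vector, and write $\Delta_k^2F(v)=F(v+u_k)-2F(v)+F(v-u_k)$. Fix $d\ge2$ and $L\ge1$. For $\Gamma\ge1$ and $0<\beta\le1$, let $\cP(\Gamma,\beta)$ be the class of admissible models that satisfy the following condition.

\begin{condition}\label{cond:normal}
(i) $q_j$ is the $N(0,\sigma_j^2)$ density with $L^{-1}\le\sigma_j\le L$, and $h$ satisfies \eqref{eq:incr} with constant $\Gamma$; (ii) $f_j$ is $L$-Lipschitz and $f_j(0)=0$; (iii) for each edge $k\to j$, $|\Delta_k^2f_j(v)|\ge\beta$ at some $v$ with $\|v\|_\infty\le L$.
\end{condition}

Put $R=\lfloor c_0(\log n)^{1/2}\rfloor$. For $v$ in the grid $R^{-1}\mathbb{Z}^d$, let $N(v)$ be the number of observations in the cell $v+[0,1/R)^d$, and define
\[
T_k=\max_{v\in R^{-1}\mathbb{Z}^d,\ \|v\|_\infty\le R}\big|\Delta_k^2\log\{1+N(v)\}\big|.
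\]
Place a variable with the smallest $T_k$ last, delete it from the data, and repeat with the remaining variables. With independent normal errors, Rolland et al.\ (2022) recognize a sink by a constant second derivative of the log density. Hidden bias destroys that constancy, but the second difference stays bounded at a sink and is unbounded elsewhere.

\begin{theorem}\label{thm:rate}
There are positive constants $c_0$ and $C_0$, depending only on $d$ and $L$, with the following properties.
\begin{itemize}
\item[(i)] If $\log n\ge C_0\Gamma^2/\beta^2$, then for every model in $\cP(\Gamma,\beta)$ the procedure returns a causal order with probability at least $1-1/n$.
\item[(ii)] If $\Gamma\ge C_0$ and $\log n\le\Gamma^2/(32\beta^2)$, then every procedure fails to return a causal order with probability at least $1/3$ for some model in $\cP(\Gamma,\beta)$.
\end{itemize}
\end{theorem}

The procedure uses neither $\Gamma$ nor $\beta$, and its sample size is optimal up to the constant in the exponent. A sample of size $n$ can thus withstand a hidden bias of order $\beta(\log n)^{1/2}$, and no more.

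\section{Discussion}
With light-tailed errors and outside explicit exceptions, no finite hidden bias can reverse or remove an edge of an additive model. The strength of the bias affects only the amount of data required. Theorem \ref{thm:rate} shows that this cost can be large, and that it cannot be avoided.

The conclusions rest on additivity holding far into the tails, so they are sensitive to outliers and to the scale of measurement. We have also assumed positive densities. With a known direction, Wang and Miao (2024) allow discrete exposures, bounded errors and bias bounds that vary with the exposure level, and our theorems do not cover those cases. It remains open whether the regularity of $w$ in \eqref{eq:tail} can be removed, and whether similar results hold for systems with feedback.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Dalal, A. and Tchetgen Tchetgen, E. J. (2025). Partial identification of causal effects for endogenous continuous treatments. arXiv:2508.13946.
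\item Gnecco, N., Meinshausen, N., Peters, J. and Engelke, S. (2021). Causal discovery in heavy-tailed models. \emph{Ann. Statist.} 49, 1755--1778.
\item Hoyer, P. O., Janzing, D., Mooij, J., Peters, J. and Sch\"olkopf, B. (2009). Nonlinear causal discovery with additive noise models. \emph{Adv. Neural Inf. Process. Syst.} 21.
\item Hyers, D. H. (1941). On the stability of the linear functional equation. \emph{Proc. Natl. Acad. Sci.} 27, 222--224.
\item Janzing, D., Peters, J., Mooij, J. and Sch\"olkopf, B. (2009). Identifying confounders using additive noise models. \emph{Proc. UAI}.
\item Li, C., Shen, X. and Pan, W. (2024). Nonlinear causal discovery with confounders. \emph{J. Amer. Statist. Assoc.} 119. arXiv:2302.03178.
\item Maeda, T. N. and Shimizu, S. (2021). Causal additive models with unobserved variables. \emph{Proc. UAI}.
\item Peters, J., Mooij, J., Janzing, D. and Sch\"olkopf, B. (2014). Causal discovery with continuous additive noise models. \emph{J. Mach. Learn. Res.} 15, 2009--2053.
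\item Pham, T., Maeda, T. N. and Shimizu, S. (2025). Causal additive models with unobserved causal paths and backdoor paths. arXiv:2502.07646.
\item Qiu, Y., Montagna, F., Huang, S. and Locatello, F. (2026). Causal discovery under hard selection bias: a new robust score-matching approach. arXiv:2610.18075.
\item Rolland, P., Cevher, V., Kleindessner, M., Russell, C., Janzing, D., Sch\"olkopf, B. and Locatello, F. (2022). Score matching enables causal discovery of nonlinear additive noise models. \emph{Proc. ICML}.
\item Rosenbaum, P. R. (1989). Sensitivity analysis for matched observational studies with many ordered treatments. \emph{Scand. J. Statist.} 16, 227--236.
\item Shimizu, S., Hoyer, P. O., Hyv\"arinen, A. and Kerminen, A. (2006). A linear non-Gaussian acyclic model for causal discovery. \emph{J. Mach. Learn. Res.} 7, 2003--2030.
\item Wang, R. and Miao, W. (2024). Causal effect identification and inference with endogenous exposures and a light-tailed error. arXiv:2408.06211.
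\item Wolfowitz, J. (1957). The minimum distance method. \emph{Ann. Math. Statist.} 28, 75--88.
\item Zhang, K. and Hyv\"arinen, A. (2009). On the identifiability of the post-nonlinear causal model. \emph{Proc. UAI}.
\item Zhang, K., Zhang, J., Huang, B., Sch\"olkopf, B. and Glymour, C. (2016). On the identifiability and estimation of functional causal models in the presence of outcome-dependent selection. \emph{Proc. UAI}.
\item Zou, J., Li, W. and Lin, W. (2026). Using heteroscedasticity for causal discovery under hidden confounding. arXiv:2610.21219.
\end{list}

\appendix
\bigskip
{\noindent\Large\bf Appendix}

\section{Regularity Conditions}\label{app:reg}
One choice of $\cM_m$ in Condition \ref{cond:sieve} is the set of admissible models with $g(0)=0$ whose error density $p_\eta=e^{-h}\prod_jq_j$ has the following properties:
\begin{itemize}
\item $h$ satisfies \eqref{eq:incr} with $\Gamma=m$;
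\item for every $r>0$, the functions $g_j$, $\log q_j$ and $h$ have absolute value and Lipschitz constant at most $e^{m(1+r)}$ on the ball of radius $r$ about the origin;
\item $q_j(t)\le m(1+|t|)^{-1-1/m}$ and $p_\eta(e)\le m(1+\|e\|)^{-d-1/m}$.
\end{itemize}
Any sequence in $\cM_m$ has a subsequence with a common causal order. By the Arzel\`a--Ascoli theorem, a further subsequence converges locally uniformly. The limits of $q_j$ and $p_\eta$ are densities by dominated convergence, so $\cM_m$ is sequentially compact.

\section{Proofs}
\subsection{Proof of Examples \ref{eg:conf} and \ref{eg:sel}}
\begin{lemma}\label{lem:mix}
Suppose $k(\cdot,u)$ is continuous and satisfies \eqref{eq:incr} with the same $\Gamma$ for all $u$. Let $\mu$ be a probability measure such that $\int e^{-k(e,u)}d\mu(u)$ is finite for some $e$. Then $-\log\int e^{-k(\cdot,u)}d\mu(u)$ is continuous and satisfies \eqref{eq:incr} with constant $\Gamma$.
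\end{lemma}
\begin{proof}
Integrate the inequality $e^{-k(e',u)}\le e^{\Gamma(1+\|e-e'\|)}e^{-k(e,u)}$. The same inequality gives continuity by dominated convergence.
\end{proof}

Taking $\mu$ to have density $q_k$ shows that deleting the coordinate $\epsilon_k$ preserves Assumption \ref{ass:bias}, with the same $\Gamma$ and the same remaining $q_j$.

In Example \ref{eg:conf}, $e^{-h(e)}=E\exp\{\sum_jk_j(e_j,U)\}$, so Lemma \ref{lem:mix} applies. For $\epsilon=U+Z$, we have $k_j(t,u)=(tu_j-u_j^2/2)/\mathrm{var}(Z_j)$, whose slope in $t$ is bounded. In Example \ref{eg:sel}, selection adds $-\log s\{V(e)\}$ and a constant to $h$, where $V(e)$ is the solution of \eqref{eq:model}. This term is continuous and bounded in the first case, and Lipschitz in the second. \qed

\subsection{Proof of Proposition \ref{prop:key}}
Let $w$ and $C$ be as in \eqref{eq:tail}, and put
\[
\Phi(t)=\int_{t_0}^tw(u)\,du,\qquad r(\ell)=\liminf_{t\to\infty}\log\frac{w(t+\ell)}{w(t)}\quad(\ell>0).
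\]
The function $\tilde r(\ell)=r(\ell)+C\ell$ is nonnegative and superadditive, so $\lfloor\ell_0/\ell\rfloor\tilde r(\ell)\le\tilde r(\ell_0)$ for $\ell<\ell_0$. Hence the limit
\[
\lambda=\lim_{\ell\downarrow0}\frac{r(\ell)}{\ell}=\inf_{\ell>0}\frac{r(\ell)}{\ell}
\]
exists in $[-C,\infty]$, and $\lambda=\infty$ only if $r\equiv\infty$. For real $\lambda$, define $E_\lambda(t)=\int_0^te^{\lambda u}du$.

\begin{lemma}\label{lem:rigid}
Let $\psi$ be continuous. Let $T$ be continuous and strictly increasing on an open interval $I$ that is unbounded above, and let $s(v)$ be continuous for large $v$ with $s(v)\to\infty$. Suppose that, for all $x<x'$ in $I$,
\begin{equation}\label{eq:match}
\psi(v+x')-\psi(v+x)\sim\Phi\{s(v)+T(x')\}-\Phi\{s(v)+T(x)\}\quad\text{as }v\to\infty.
\end{equation}
If $\lambda=\infty$, then $T$ is affine. If $\lambda<\infty$, then $E_\lambda\circ T=\alpha E_\kappa+\gamma$ on $I$, where $\alpha>0$, $\gamma\in\bbR$, and the real number $\kappa$ depends only on $\psi$.
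\end{lemma}

\begin{proof}
\emph{The case $\lambda=\infty$.} For every $\delta>0$, we have $w(t+\delta)/w(t)\to\infty$, and hence $\Phi(t+\delta)/\Phi(t)\to\infty$. The right side of \eqref{eq:match} is therefore equivalent to its first term.

Let $b_\delta(v)=\psi(v)-\psi(v-\delta)$. Applying \eqref{eq:match} to two adjacent intervals gives $b_\delta(v)\to\infty$ and $b_\delta(v-\delta)/b_\delta(v)\to0$. Summing the earlier increments as a geometric series gives $\psi(v-\delta)=o\{b_\delta(v)\}$, that is, $\psi(v)\sim b_\delta(v)$. Thus $\psi(v+x)\sim\Phi\{s(v)+T(x)\}$ for every $x\in I$.

Since $\Phi(t+\delta)/\Phi(t)\to\infty$ for every $\delta>0$, the function $\Theta=\Phi^{-1}\circ\psi$ satisfies $\Theta(v+x)=s(v)+T(x)+o(1)$. So
\[
T(x')-T(x)=\lim_{v\to\infty}\{\Theta(v+x')-\Theta(v+x)\}
\]
depends only on $x'-x$. As $T$ is continuous, it is affine.

\emph{The case $\lambda<\infty$.} For $0<\delta<\ell$, define
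\[
S(\delta,\ell)=\liminf_{v\to\infty}\log\frac{\psi(v+\ell+\delta)-\psi(v+\ell)}{\psi(v+\delta)-\psi(v)}.
\]
Replacing $v$ by $v+x$ does not change this quantity, so it can be computed from \eqref{eq:match} at any $x\in I$. For $t\in[t_1,t_2]$, the monotonicity of $e^{Ct}w(t)$ gives
\[
w(t_1)e^{-C(t_2-t_1)}\le w(t)\le w(t_2)e^{C(t_2-t_1)}.
\]
Write $\tau_\delta(x)=T(x+\delta)-T(x)$ and $\theta=\tau_\delta(x)+\tau_\delta(x+\ell)$. Because $s(v)$ takes all large values, these bounds yield
\[
r\{T(x+\ell)-T(x+\delta)\}-C\theta\le S(\delta,\ell)-\log\frac{\tau_\delta(x+\ell)}{\tau_\delta(x)}\le r\{T(x+\ell+\delta)-T(x)\}+C\theta.
\]

Put $\Lambda=E_\lambda\circ T$ and $m_\delta(x)=\log\{\Lambda(x+\delta)-\Lambda(x)\}$. Fix a compact interval $J\subset I$ and a number $\iota>0$. As $\delta\to0$, we have $m_\delta(x)=\log\tau_\delta(x)+\lambda T(x)+o(1)$ uniformly on compact sets. Also, $|r(u)-\lambda u|\le\iota u$ for small $u$. Hence, for every sufficiently small $\ell$,
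\begin{equation}\label{eq:step}
|m_\delta(x+\ell)-m_\delta(x)-S(\delta,\ell)|\le\iota\{T(x+\ell)-T(x)\}+o(1)\quad\text{as }\delta\to0,
\end{equation}
uniformly in $x\in J$. Given $t>0$, take $\ell=t/N$ for a large integer $N$, and add \eqref{eq:step} at $x,x+\ell,\dots,x+(N-1)\ell$. Uniformly over $[x,x+t]\subset J$, this gives
\[
|m_\delta(x+t)-m_\delta(x)-NS(\delta,t/N)|\le\iota\,|T(J)|+o(1),
\]
where $|T(J)|$ is the length of $T(J)$.

For $x<x'$ with $[x,x'+t]\subset J$, consider
\[
\varrho_t(x,x')=\frac{\Lambda(x'+t)-\Lambda(x+t)}{\Lambda(x')-\Lambda(x)}.
\]
When $x'-x$ is a multiple of $\delta$, this is a weighted average of the numbers $\exp\{m_\delta(u+t)-m_\delta(u)\}$ at $u=x,x+\delta,\dots,x'-\delta$. Its logarithm is thus within $\iota|T(J)|+o(1)$ of $NS(\delta,t/N)$, which does not involve $x$ or $x'$. For two intervals of commensurable lengths, let $\delta\to0$ along common divisors of the lengths, and then let $\iota\to0$. The two values of $\varrho_t$ agree. By continuity, and since $J$ is arbitrary, $\varrho_t$ does not depend on $(x,x')$.

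The function $t\mapsto\varrho_t$ is continuous and satisfies $\varrho_{t+t'}=\varrho_t\varrho_{t'}$, so $\varrho_t=e^{\kappa t}$ for some real $\kappa$. The measure $e^{-\kappa x}d\Lambda(x)$ is then invariant under translations within $I$, and so it is a multiple of Lebesgue measure. This proves $\Lambda=\alpha E_\kappa+\gamma$.

In particular, $T$ is smooth and $m_\delta(x+\ell)-m_\delta(x)=\kappa\ell$. Now \eqref{eq:step} gives $\kappa=\lim_{\ell\downarrow0}\ell^{-1}\limsup_{\delta\downarrow0}S(\delta,\ell)$, which depends only on $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
The hypotheses and the conclusion are preserved when $x$ or $y$ changes sign. We may therefore assume that the light tail is the upper one, so that $\varphi(t+\delta)-\varphi(t)\to\infty$ for all $\delta>0$. Put $F=-f$ and $G=-g$. Condition \eqref{eq:strips} reads
\begin{align}
\varphi\{y+F(x')\}-\varphi\{y+F(x)\}&=\psi\{x'+G(y)\}-\psi\{x+G(y)\}+O(1),\label{eq:S1}\\
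\varphi\{y'+F(x)\}-\varphi\{y+F(x)\}&=\psi\{x+G(y')\}-\psi\{x+G(y)\}+O(1).\label{eq:S2}
\end{align}
In \eqref{eq:S1}, $x,x'$ are fixed and $y$ varies. In \eqref{eq:S2}, $y,y'$ are fixed and $x$ varies.

\emph{Step 1: monotonicity.} Choose $x,x'$ with $F(x')>F(x)$. The left side of \eqref{eq:S1} tends to infinity with $y$, and $\psi$ is locally bounded, so $|G(y)|\to\infty$ as $y\to\infty$. By continuity, and after changing the sign of $x$ if necessary, $G(y)\to+\infty$.

Now take any $x$ and any $\delta>0$. By \eqref{eq:S1}, as $v\to\infty$ the increment $\psi(v+\delta)-\psi(v)$ tends to $+\infty$, stays bounded, or tends to $-\infty$, according as $F(x+\delta)-F(x)$ is positive, zero or negative. The last case contradicts the integrability of $e^{-\psi}$, so $F$ is nondecreasing. The behavior of the increment does not depend on $x$. The middle case would therefore make $F$ periodic, and hence constant. So $F$ is strictly increasing, and $\psi(v+\delta)-\psi(v)\to\infty$ for all $\delta>0$.

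Next choose $y,y'$ with $G(y')>G(y)$. The right side of \eqref{eq:S2} tends to infinity with $x$, so $F(x)\to\infty$. The left side then tends to infinity for all $y'>y$, so $G$ is strictly increasing.

\emph{Step 2: the form of $F$ and $G$.} By \eqref{eq:tail} and \eqref{eq:S1}, Lemma \ref{lem:rigid} applies with $T=F$, $I=\bbR$ and $s=G^{-1}$. By \eqref{eq:tail} and \eqref{eq:S2}, it also applies with $T=G^{-1}$, $I=G(\bbR)$ and $s=F$. If $\lambda=\infty$, both functions are affine. Otherwise, with a common $\kappa$,
\[
E_\lambda\{F(x)\}=\alpha_1E_\kappa(x)+\gamma_1,\qquad E_\lambda(y)=\alpha_2E_\kappa\{G(y)\}+\gamma_2\qquad(x,y\in\bbR).
\]
The function $E_\lambda$ is bounded below exactly when $\lambda>0$, and bounded above exactly when $\lambda<0$. The first identity passes either bound from $E_\lambda$ to $E_\kappa$, and the second passes it back. So $\lambda$ and $\kappa$ have the same sign.

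If both are zero, $F$ and $G$ are affine. Otherwise,
\[
e^{\lambda F(x)}=\alpha_3(e^{\kappa x}+A),\qquad e^{\kappa G(y)}=\alpha_4(e^{\lambda y}+B),
\]
with $\alpha_3,\alpha_4>0$. If $\lambda,\kappa<0$, letting $x,y\to\infty$ gives $A=B=0$. If $\lambda,\kappa>0$, letting $x,y\to-\infty$ gives $A,B\ge0$. The functions are affine when $A=B=0$, and are given by \eqref{eq:softplus} otherwise. The latter case requires $\lambda>0$. Then $r(1)\ge\lambda>0$, so $w$ grows at least exponentially.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
We use induction on $d$. For $d=1$, both functions are constant. Write $p_\eta(e)=\exp\{-\sum_i\psi_i(e_i)-\tilde h(e)\}$. The two densities of $V$ are continuous, so for all $v$,
\begin{equation}\label{eq:equal}
\sum_i\varphi_i\{v_i-f_i(v)\}+h\{v-f(v)\}=\sum_i\psi_i\{v_i-g_i(v)\}+\tilde h\{v-g(v)\}.
\end{equation}
Let $k$ be a sink of the second model.

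\emph{Step 1: $k$ is a sink of $\cG$.} Suppose not, and let $j$ be the last child of $k$ in a causal order of $\cG$. Put $x=v_k$ and $y=v_j$, and fix the other coordinates at the values that Assumption \ref{ass:nonlin} provides for $k\to j$. Write $\bar f(x)=f_j(v)$ and $\bar g(y)=g_k(v)$.

The residual $v_i-f_i(v)$ does not involve $y$ if $i$ precedes $j$, and does not involve $x$ if $i$ follows $j$. The residual $v_i-g_i(v)$ does not involve $x$ if $i\ne k$. Hence \eqref{eq:equal} has the form
\begin{equation}\label{eq:slice}
a(x)+\varphi_j\{y-\bar f(x)\}+h\{v-f(v)\}=b(y)+\psi_k\{x-\bar g(y)\}+\tilde h\{v-g(v)\}
\end{equation}
with continuous $a$ and $b$. Moreover, each of the vectors $v-f(v)$ and $v-g(v)$ is the sum of a function of $x$ and a function of $y$.

Changing $x$ to $x'$ therefore moves these vectors by amounts that do not depend on $y$. By \eqref{eq:incr}, the resulting changes in $h$ and $\tilde h$ are bounded in $y$. The same holds with the roles of $x$ and $y$ exchanged. So \eqref{eq:strips} holds for $\varphi_j,\psi_k,\bar f,\bar g$. By Proposition \ref{prop:key}, $\bar f$ is affine or softplus, and it is affine if $\log w(t)=o(t)$. This is a contradiction.

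\emph{Step 2: $g_k-f_k$ is constant if $q_k$ has a light tail.} Write $t=v_k$, and let $u,u'$ be two values of the other coordinates. All $O(1)$ terms in this step are uniform in $t$. Only the $k$-th residuals involve $t$. Subtracting \eqref{eq:equal} at $(t,u)$ from \eqref{eq:equal} at $(t,u')$ gives
\[
\varphi_k\{t-f_k(u')\}-\varphi_k\{t-f_k(u)\}=\psi_k\{t-g_k(u')\}-\psi_k\{t-g_k(u)\}+O(1).
\]
Let $\delta=g_k(u)-g_k(u')$. Comparing $(t+\delta,u)$ with $(t,u)$ in the same way gives
\[
\varphi_k\{t+\delta-f_k(u)\}-\varphi_k\{t-f_k(u)\}=\psi_k\{t-g_k(u')\}-\psi_k\{t-g_k(u)\}+O(1).
\]
Thus $\varphi_k\{t-f_k(u')\}-\varphi_k\{t+\delta-f_k(u)\}$ is bounded. A light tail allows this only if the two arguments coincide, that is, if $f_k(u)-f_k(u')=\delta$.

\emph{Step 3: induction.} Since $k$ is a sink of both models, deleting $V_k$ and its equation leaves two models for the other $d-1$ variables. By Lemma \ref{lem:mix}, they are admissible with the same functions $\varphi_i$ and $\psi_i$. The first still satisfies Assumptions \ref{ass:tail} and \ref{ass:nonlin}, so the induction hypothesis applies.

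Finally, every node that has a parent in $\cG$ has a light tail, so it has the same parents in both models. This gives the statements about the graph.
\end{proof}

\subsection{Proof of Theorems \ref{thm:biv} and \ref{thm:lip}}
We use the theorem of Hyers (1941) in the following form. If $u$ is continuous on $\bbR$ or on $(0,\infty)$, and $|u(z+z')-u(z)-u(z')|\le M$ for all $z,z'$, then $|u(z)-cz|\le M$ for some constant $c$. On either domain, $\lim_m2^{-m}u(2^mz)$ is additive and within $M$ of $u$, so it is locally bounded and hence linear.

\begin{lemma}\label{lem:class}
In the setting of Proposition \ref{prop:key}, suppose also that, for continuous $a$ and $b$,
\begin{equation}\label{eq:global}
a(x)+\varphi\{y-f(x)\}\approx b(y)+\psi\{x-g(y)\}.
\end{equation}
Then one of the following holds:
\begin{itemize}
\item[(a)] $f$ is affine and $a\approx0$;
\item[(b)] $f$ is affine, $a(x)\approx c'x^2$ with $c'\ne0$, and $\varphi(t)\approx ct^2$ with $c>0$;
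\item[(c)] \eqref{eq:softplus} holds, $\varphi(t)\approx c'e^{\lambda t}$, and both sides of \eqref{eq:global} are $\approx c\,(e^{\kappa x+\lambda y}+Ae^{\lambda y}+Be^{\kappa x})$, with $c,c'>0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The affine case.} After translating $\varphi$ and $\psi$, we have $f(x)=-\alpha x$ and $g(y)=-\alpha'y$ with $\alpha\alpha'\ne0$. For $t\in[0,1]$, put
\[
a_t(z)=a(z+t)-a(z),\quad \varphi_t(z)=\varphi(z+\alpha t)-\varphi(z),\quad \psi_t(z)=\psi(z+t)-\psi(z).
\]
By \eqref{eq:global}, the function $a_t(x)+\varphi_t(y+\alpha x)-\psi_t(x+\alpha'y)$ is bounded uniformly in $(x,y,t)$. If $\alpha\alpha'=1$, setting $y=-\alpha x$ shows that $a_t(x)$ is uniformly bounded, which is case (a).

If $\alpha\alpha'\ne1$, the three arguments are pairwise independent linear forms. Take one difference in a direction that fixes $y+\alpha x$, and another in a direction that fixes $x+\alpha'y$. This shows that $a_t(z+z')-a_t(z)-a_t(z')+a_t(0)$ is uniformly bounded. By Hyers' theorem, $a_t(z)=\gamma(t)z+O(1)$ uniformly in $(z,t)$.

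The function $\gamma$ is bounded on $[0,1]$, as is seen at $z=1$. It is additive there, because $a_{t+t'}(z)=a_t(z+t')+a_{t'}(z)$. So $\gamma(t)=2c't$ for a constant $c'$, and $a(x)\approx c'x^2$. The same argument gives $\varphi(t)\approx ct^2$. The light tail implies $c\ne0$, and the integrability of $e^{-\varphi}$ implies $c>0$. We obtain (a) if $c'=0$, and (b) otherwise.

\emph{The case \eqref{eq:softplus}.} Rescale $x$ and $y$, and make the corresponding affine changes in the arguments of $\varphi$ and $\psi$, so that $\kappa=\lambda=1$ and $c_1=c_2=0$. We claim that, for some constant $c$,
\begin{equation}\label{eq:claim}
\varphi(t)\approx ce^t,\qquad\psi(t)\approx ce^t,\qquad a(x)\approx cBe^x,\qquad b(y)\approx cAe^y.
\end{equation}
This gives (c), with $c>0$ as before. The claim is symmetric in the two sides of \eqref{eq:global}, and its proof uses only \eqref{eq:global} and continuity. We may therefore assume $B>0$.

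Put $\xi=e^x$ and $\zeta=e^y$, and define
\[
K(\xi,\zeta)=\varphi[\log\{\zeta(\xi+A)\}],\qquad K^*(\xi,\zeta)=\psi[\log\{\xi(\zeta+B)\}].
\]
For a function $H$ on $(0,\infty)^2$, define the seminorm
\[
\|H\|_*=\sup_{\xi,\xi',\zeta,\zeta'}\frac{|H(\xi',\zeta')-H(\xi,\zeta')-H(\xi',\zeta)+H(\xi,\zeta)|}{1+|\log(\xi'/\xi)|}.
\]
By \eqref{eq:global}, $M=\|K-K^*\|_*$ is finite. For $t\ge1$, the maps
\[
\sigma_t(\xi,\zeta)=\big(t\xi+A(t-1),\ \zeta/t\big),\qquad\sigma_t^*(\xi,\zeta)=\big(\xi/t,\ t\zeta+B(t-1)\big)
\]
send $(0,\infty)^2$ into itself and do not increase $|\log(\xi'/\xi)|$. Composition with them therefore does not increase the seminorm. Also, $K\circ\sigma_t=K$ and $K^*\circ\sigma_t^*=K^*$, so $\|K\circ\sigma_t^*-K\|_*\le2M$.

The map $\sigma_t\circ\sigma_t^*\circ\sigma_s^*\circ\sigma_s$ is the translation by $\big(A(t-1/s),\,B(s-1/t)\big)$. With $t=1+1/s$ and $s\ge1$, this vector is $\big(A,\,Bs^2/(s+1)\big)$. Consequently,
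\begin{equation}\label{eq:transl}
\|K(\cdot+A,\cdot+u)-K\|_*\le4M\quad\text{for all }u\ge B.
\end{equation}

Let $P=1+A$. For $t\ge1$, put $\xi_t=tP-A$ and
\[
k_t(\zeta)=K(\xi_t,\zeta)-K(1,\zeta)=\varphi\{\log(tP\zeta)\}-\varphi\{\log(P\zeta)\}.
\]
In the next two paragraphs, $O(1)$ terms are uniform for $t$ in a compact set. By \eqref{eq:transl}, there is a function $\nu_t$ such that
\[
K(\xi_t+A,\zeta+u)-K(1+A,\zeta+u)=k_t(\zeta)+\nu_t(u)+O(1)\qquad(\zeta>0,\ u\ge B).
\]
For $z>0$, the left side takes the same value when $(\zeta,u)$ is replaced by $(\zeta+z,B)$ or by $(\zeta,B+z)$. Hence $k_t(\zeta+z)-k_t(\zeta)$ is within $O(1)$ of a function of $z$ alone, which we may take to be $k_t(1+z)-k_t(1)$. This function is then additive up to $O(1)$. Hyers' theorem gives $k_t(\zeta)=\gamma(t)\zeta+O(1)$ on $(0,\infty)$.

The identity $k_{tt'}(\zeta)=k_t(\zeta)+k_{t'}(t\zeta)$ implies $\gamma(tt')=\gamma(t)+t\gamma(t')$. By symmetry in $t$ and $t'$, we get $\gamma(t)=cP(t-1)$ for a constant $c$. So $\tilde\varphi(z)=\varphi(z)-ce^z$ satisfies $\tilde\varphi(z+\log t)-\tilde\varphi(z)=O(1)$ for $z\in\bbR$ and $1\le t\le e$. That is, $\tilde\varphi\approx0$.

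Put $\tilde\psi(z)=\psi(z)-ce^z$, $\tilde a(x)=a(x)-cBe^x$ and $\tilde b(y)=b(y)-cAe^y$. Since $f$ is Lipschitz, \eqref{eq:global} reduces to $\tilde a(x)\approx\tilde b(y)+\tilde\psi\{x-g(y)\}$. Thus, uniformly in $x$, $y$ and $t\in[0,1]$,
\[
\tilde a(x+t)-\tilde a(x)=\tilde\psi\{x+t-g(y)\}-\tilde\psi\{x-g(y)\}+O(1).
\]
The range of $g$ contains a half-line, so any two values of $x$ can be given the same value of $x-g(y)$. The left side is therefore uniformly bounded, and so is the right side. Hence $\tilde a\approx0$ and $\tilde\psi\approx0$. Since $g$ is Lipschitz, $\tilde b\approx0$ as well. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:biv}]
Suppose a reverse model exists. As in Step 1 of the proof of Theorem \ref{thm:main}, we obtain \eqref{eq:slice} with $a=\varphi_1$, and \eqref{eq:strips} holds. By Proposition \ref{prop:key}, $f$ and $g$ are Lipschitz. The terms $h$ and $\tilde h$ in \eqref{eq:slice} thus have bounded increments in $(x,y)$, and Lemma \ref{lem:class} applies. In its case (b), the integrability of $q_1$ gives $c'>0$, so the quadratic form is positive definite. This proves necessity.

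For sufficiency, we exhibit a Lipschitz function $g$ and continuous functions $b,\psi$, with $e^{-b}$ and $e^{-\psi}$ integrable, such that $W\approx b(y)+\psi\{x-g(y)\}$. The remainder then has bounded increments as a function of $(y,x-g(y))$, which is Assumption \ref{ass:bias} for the reverse model. In case (a), with $f$ of slope $\alpha$, take $g(y)=y/\alpha$, $\psi(t)=\varphi_2(-\alpha t)$ shifted by the intercept of $f$, and $b(y)=|y|$. In case (b), complete the square in $x$. In case (c), take $g(y)=-\kappa^{-1}\log(e^{\lambda y}+B)$, $\psi(t)=ce^{\kappa t}+|t|$ and $b(y)=cAe^{\lambda y}+|y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Only Step 1 of the proof of Theorem \ref{thm:main} changes, and only when Assumption \ref{ass:nonlin} is not imposed on the edge $k\to j$. In that case, fix the other coordinates so that $\bar f$ is nonconstant. All structural functions are Lipschitz, so \eqref{eq:slice} implies \eqref{eq:global}.

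Cases (b) and (c) of Lemma \ref{lem:class} are excluded by the hypothesis on $\varphi_j$. The function $a$ is a translate of $\varphi_k$ plus terms that are bounded below, because the $q_i$ are bounded. In the direction of the light tail, $\varphi_k(t)/|t|\to\infty$. So $a$ does not have bounded increments, and case (a) is excluded too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cons}}
\begin{proof}
Let $P$ be the law of $V$. Locally uniform convergence of $(g,p_\eta)$ implies pointwise convergence of the density $p_\eta\{v-g(v)\}$. By Scheff\'e's lemma, it implies convergence in $\rho$.

Let $m_0$ be the first index for which $\cM_{m_0}$ contains a model with law $P$. By compactness, the laws from $\cM_m$ have positive distance from $P$ for each $m<m_0$. By the Vapnik--Chervonenkis inequality and the Borel--Cantelli lemma, $\rho(P_n,P)\le n^{-1/2}\log n$ for all large $n$, almost surely. On this event, the estimator eventually selects $m=m_0$.

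Every limit point of the fitted models then has law $P$. By Theorem \ref{thm:main}, its functions are $f_j-f_j(0)$. This proves the convergence of $\hat f_j$. If $f_j$ depends on $v_k$, then so does $\hat f_j$ for large $n$, so eventually $\widehat\cG\supset\cG$. The model in $\cM_{m_0}$ with law $P$ has graph $\cG$ and is eventually a candidate. Since $\widehat\cG$ has the fewest edges, $\widehat\cG=\cG$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
\begin{proof}
Here $C$ and the constants in $O(\cdot)$ depend only on $d$ and $L$.

(i) We first choose $c_0$ small. We then choose $C_0$ large, so that $R\beta/\Gamma$ exceeds any required constant. Write $-\log p_V=Q+H$, where $Q(v)=\sum_j\{v_j-f_j(v)\}^2/(2\sigma_j^2)$ and $H$ satisfies \eqref{eq:incr} with constant $C\Gamma$. Integrating over the errors gives
\[
1\le e^{-H(0)}\int\exp\{-\|e\|^2/(2L^2)+\Gamma(1+\|e\|)\}\,de,
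\]
so $H(0)\le C\Gamma^2$. On the cube $\|v\|_\infty\le R+2$, we thus have $Q+H\le CR^2$, and $Q$ is $CR$-Lipschitz. Hence $Q+H$ varies by $O(\Gamma)$ on each cell of this cube. Each such cell has probability at least $R^{-d}e^{-CR^2}$, which exceeds $n^{-1/2}$ if $c_0$ is small.

By the Chernoff bound, a cell count is within a factor of two of its mean, except with probability at most $2\exp(-n^{1/2}/8)$. By Lemma \ref{lem:mix}, Condition \ref{cond:normal} is preserved when sinks are deleted, so the same bounds hold for each of the at most $2^d$ resulting sets of variables. There are at most $CR^{2d}$ cells in all. With probability at least $1-1/n$, all counts are within a factor of two of their means. On this event, for each such set of variables,
\[
T_k=\max_v|\Delta_k^2Q(v)|+O(\Gamma).
\]

If $k$ is a sink, then $\Delta_k^2Q=\sigma_k^{-2}$, and $T_k\le C\Gamma$. Otherwise, let $j$ be the last child of $k$ in a causal order. Take a grid point nearest to the point in Condition \ref{cond:normal}(iii), and replace its $j$-th coordinate by $R$. At the resulting point $v$, we have $|\Delta_k^2f_j(v)|\ge\beta-C/R\ge\beta/2$.

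The values of $f_j$ at $v$ and $v\pm u_k$ are $O(1)$. So the $j$-th term of $Q$ has second difference $-R\sigma_j^{-2}\Delta_k^2f_j(v)+O(1)$. The other terms that involve $v_k$ do not involve $v_j$, and they contribute $O(1)$. Therefore $T_k\ge R\beta/(2L^2)-C\Gamma$, which exceeds the value at any sink. The procedure thus deletes a sink at every stage.

(ii) Let $s(x)=\min(|x|,1)$ and $r=\Gamma/(2\beta)$, and let $[t]_r$ be $t$ truncated to $[-r,r]$. Define a model by $\sigma_j=1$ for all $j$, $f_2(v)=\beta s(v_1)$, $f_j=0$ for $j\ne2$, and
\[
h(e)=\beta s(e_1)[e_2]_r+\beta^2s(e_1)^2/2+\text{constant}.
\]
The Lipschitz constant of $h$ is at most $\Gamma/2+2\le\Gamma$, and $\Delta_1^2f_2(0)=2\beta$. So the model lies in $\cP(\Gamma,\beta)$.

The density of $V$ relative to the standard normal law on $\bbR^d$ is proportional to
\[
\omega(v)=\exp\{\beta s(v_1)(e_2-[e_2]_r)\},\qquad e_2=v_2-\beta s(v_1).
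\]
We have $\omega=1$ when $|v_2|\le r-1$, and $0<\omega\le e^{|v_2|+1}$ everywhere. The total variation distance to the standard normal law is at most the normal expectation of $|\omega-1|$, which is at most $Ce^{-r^2/4}$.

The same holds for the model with coordinates $1$ and $2$ exchanged. The laws of the two samples are therefore within total variation distance
\[
2Cn\exp\{-\Gamma^2/(16\beta^2)\}\le2C\exp(-\Gamma^2/32)\le1/3,
\]
provided $C_0$ is large. No order is causal for both models, so the two failure probabilities of any procedure add to at least $2/3$.
\end{proof}

\end{document}
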